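# A short proof of logarithmic mixing for locally Hamiltonian flows with saddle loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ravotti proved that a typical locally Hamiltonian flow with a saddle loop homologous to zero is mixing on each minimal component, with correlations $O((\log t)^{-\gamma})$. We give a short elementary proof of the full theorem. A convexity argument shows that almost every interval exchange equidistributes down to very small scales. One integration by parts then gives the decay of correlations. The proof uses no Rauzy–Veech induction, no Teichmüller dynamics and no second derivative of the return time.

## 1. Introduction

### 1.1. The theorem

Let $M$ be a closed connected surface with a smooth area form $\omega$. A smooth closed 1-form $\eta$ with finite zero set $\Sigma$ defines a vector field $X$ by $\omega(X,\cdot)=\eta$. Its flow $\varphi_t$ preserves area. Locally $\eta=dH$, and $\eta$ is *Morse* if all its zeros are nondegenerate. Saddles are always understood to be nondegenerate. A *saddle loop* is a nonconstant orbit that converges to the same saddle in both time directions.

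We use the classical decomposition theorem for Morse forms ([Mai], [NZ, Theorem 3.1.7]; see also [KOZ, §3]). It says that $M$ is a finite union of closed invariant domains with nonempty disjoint interiors. Their boundaries are closed curves made of saddles and orbits joining saddles. Each domain is either filled by periodic orbits and centres, or is a *minimal component*. In a minimal component, every half-orbit that does not converge to a zero is dense.

At a saddle $p$, write the eigenvalues of $DX(p)$ as $\pm1/c_p$ with $c_p>0$. Let $\mathcal U$ be the set of Morse forms for which no sum $\sum\pm c_p$ over a nonempty set of saddles vanishes.

The *period vector* of $\eta$ lists its integrals over a basis of $H_1(M,\Sigma;\mathbb Z)$. As in [R], "almost every $\eta$" refers to Lebesgue measure on period vectors.

**Theorem 1** (Ravotti [R, Theorems 1.1, 1.2 and 3.2]). *The set $\mathcal U$ is open and dense among closed forms with isolated zeros, in the $C^\infty$ topology. It is also relatively open and dense among those having a saddle loop homologous to zero.*

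*For almost every $\eta\in\mathcal U$ with such a loop, the flow is mixing on each minimal component $M'$. Moreover, there is $\gamma\in(0,1)$ such that*
$$\Big|\int_{M'}(g\circ\varphi_t)\,h\;\omega\Big|\le \frac{C_{g,h}}{(\log t)^{\gamma}}\qquad(t\ge2)$$
*for all Lipschitz functions $g,h$ on $M'$ that vanish on $\Sigma\cap M'$ and satisfy $\int_{M'}g\,\omega=0$.*

These observables include those of [R], which are $C^1$ and supported away from $\Sigma$.

### 1.2. Previous work

Arnold [A] asked whether such flows on the torus are mixing. Sinai and Khanin [SK] proved that they typically are, and Kochergin [Ko] weakened their Diophantine condition. Ulcigrai [U] proved mixing for special flows over almost every interval exchange when the roof has one asymmetric logarithmic singularity. Ravotti [R] treated any number of singularities and obtained the rate. Mixing of all orders was proved in [KKU], using his estimates. Lorenzo-Laguno [L] recently proved logarithmic lower bounds.

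To my knowledge, [R] contains the only previous proof of Theorem 1. That proof uses:

- Rauzy–Veech induction and Ulcigrai's Diophantine condition;
- the deviation theorem of Athreya and Forni [AF], together with a result of Marmi, Moussa and Yoccoz [MMY];
- pointwise estimates for Birkhoff sums of the roof and its first two derivatives;
- three successive partitions, a bootstrap, and a comparison of sheared curves with orbits.

### 1.3. What is new

The contribution of this paper is the proof. We replace the whole list above by Theorems 2 and 3 below. The only results we assume are the decomposition theorem, Keane's minimality theorem, and textbook facts such as Koksma's inequality.

An *interval exchange* (IET) $T$ cuts $I=[0,1)$ into half-open intervals $I_1,\dots,I_d$ of lengths $\lambda_1,\dots,\lambda_d$. It rearranges them by translations according to a permutation $\pi$. The permutation is *irreducible* if it preserves no set $\{1,\dots,k\}$ with $1\le k<d$. Write $S_NF=\sum_{0\le i<N}F\circ T^i$.

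For $0<\theta\le1$, we say that $T$ satisfies $(\mathrm E_\theta)$ if there is $C$ such that
$$\big|S_N1_J(x)-N|J|\big|\le C(\log N)^C\,(1+N|J|)^{1-\theta}\tag{$\mathrm E_\theta$}$$
for all intervals $J\subset I$, all $x\in I$ and all $N\ge3$.

**Theorem 2.** *For each $d\ge2$ there is $\theta>0$ such that, for every irreducible $\pi$ and almost every $\lambda$, the IET satisfies $(\mathrm E_\theta)$.*

Let $Z\subset[0,1]$ be a finite set containing $0$, $1$ and the discontinuities of $T$, and put $\rho(x)=\operatorname{dist}(x,Z)$. An *asymmetric logarithmic roof* is a function $f\in C^1(I\setminus Z)$ with $\inf f>0$ and
$$f'(x)=\sum_{a\in Z}\Big(C_a^-\frac{1_{x<a}}{a-x}-C_a^+\frac{1_{x>a}}{x-a}\Big)+e(x),\qquad \kappa:=\sum_{a\in Z}(C_a^--C_a^+)\ne0.\tag{1}$$
Here $e\in L^1$, $C_a^\pm\ge0$ and $C_0^-=C_1^+=0$.

The *special flow* $\phi_t$ moves upward at unit speed in
$$Y=\{(x,y):x\in I\setminus Z,\ 0\le y\le f(x)\},$$
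with $(x,f(x))$ identified with $(Tx,0)$. Call a function $g$ on $Y$ *admissible* if it is locally Lipschitz, respects this identification, and the four functions
$$g,\qquad \partial_yg,\qquad \rho(x)\,\partial_xg,\qquad \int_0^{f(x)}|g(x,y)|\,dy$$
are bounded. Derivatives of Lipschitz functions are understood almost everywhere.

**Theorem 3.** *Let $T$ satisfy $(\mathrm E_\theta)$ and let $f$ be an asymmetric logarithmic roof. Then $\phi_t$ is mixing. For every $0<\gamma<\theta$ and all admissible $g,h$ with $\int_Yg=0$,*
$$\int_Y(g\circ\phi_t)\,h\;dx\,dy=O\big((\log t)^{-\gamma}\big).$$

The explicit exponent is a by-product. Almost every rotation satisfies $(\mathrm E_1)$ by the classical discrepancy bounds [KN, Chapter 2, §3]. So **over almost every rotation, every $\gamma<1$ is allowed**. For comparison, the Sinai–Khanin argument gives exponents below $1/4$ (see [L]), and [L] gives a lower bound of order $1/\log t$ along a sequence of times. Both of those results concern indicators of boxes, a different class of observables.

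### 1.4. Sources of ideas

The use of the shortest cylinder and of weights on graphs of words goes back to Boshernitzan's elementary proof of typical unique ergodicity [B]. Chaika and Constantine [CC] made his criterion quantitative, and their result is a close relative of Theorem 2. Steps 2 and 3 of §2.3 adapt arguments for linearly recurrent systems from [DHS] and [LP].

Mixing by shearing is the mechanism of [SK, U, R]. Integration by parts against a coboundary is used in [FU, FFK]. Replacing the shear by its limit in mean is in the spirit of the commutator criterion of [T]. The set $\mathcal U$ and the outline of §4 follow [A, R].

## 2. Proof of Theorem 2

Fix $\pi$, and let $\mathbb P$ be normalized Lebesgue measure on the simplex of length vectors. By Keane's theorem [Ke], if the lengths are rationally independent then $T$ is *minimal*, meaning that every forward orbit is dense. This holds almost surely.

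For a word $u=u_0\dots u_{n-1}$, put
$$[u]=\{x:T^ix\in I_{u_i}\text{ for }0\le i<n\}.$$
Let $\mathcal L_n$ be the set of words of length $n$ with $[u]\neq\emptyset$. The corresponding sets are the *$n$-cylinders*.

Since $[ju]=I_j\cap T^{-1}[u]$, induction shows that each $n$-cylinder is a half-open interval. It also shows that some $T^i$ with $0\le i<n$ maps its left endpoint to the left endpoint of an $I_j$. Hence $\#\mathcal L_n\le dn$.

If $T$ is minimal, then $\#\mathcal L_n>n$. Otherwise $\#\mathcal L_{k+1}=\#\mathcal L_k$ for some $k$, and $T$ translates each $k$-cylinder into a single $k$-cylinder. Some power of $T$ then translates a cylinder into itself, which gives periodic points.

We use three further objects:

- $\varepsilon_n$ is the length of the shortest $n$-cylinder.
- $R(n)\le\infty$ is the least $R$ such that every word of $\mathcal L_R$ contains every word of $\mathcal L_n$. It is nondecreasing in $n$.
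- $\mathcal F_n$ is the finite $\sigma$-algebra generated by $\lambda\mapsto\mathcal L_n$. These $\sigma$-algebras increase with $n$.

### 2.1. The shortest cylinder is long on average

**Lemma 4.** *For $n\ge2$ we have $\mathbb E(\varepsilon_n\mid\mathcal F_n)\ge c/n$, where $c=2^{-d}d^{-2}$.*

*Proof.* Fix an atom $P$ of $\mathcal F_n$ of positive measure and an IET $T$ in it. Form the directed graph with vertices $\mathcal L_{n-1}$ and edges $\mathcal L_n$, each word going from its prefix to its suffix. Let $W$ be the convex set of positive edge weights $w$ of total mass $1$ with inflow equal to outflow at every vertex. Put $\Lambda(w)_j=\sum_{u_0=j}w(u)$.

We claim that $\Lambda$ is a bijection from $W$ to $P$, and that the IET with lengths $\Lambda(w)$ has cylinder lengths $w$.

For any $\lambda\in P$, the cylinder lengths form a vector $w\in W$ with $\Lambda(w)=\lambda$, because Lebesgue measure is invariant.

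Conversely, let $w\in W$. Let $\mu$ spread mass $w(u)$ uniformly over each $n$-cylinder $[u]$ of $T$. Let $\Phi$ and $\Psi$ be the distribution functions of $\mu$ and $T_*\mu$. Both are increasing homeomorphisms of $I$.

The balance condition says that $\mu$ and $T_*\mu$ give the same mass to each $(n-1)$-cylinder. So $\Phi=\Psi$ at the endpoints of these cylinders, and $\Phi[v]=\Psi[v]$ for all words $v$ of length at most $n-1$.

The map $T'=\Psi T\Phi^{-1}$ preserves Lebesgue measure. It is continuous and increasing on each $\Phi I_j$, and it rearranges these intervals according to $\pi$. So it is the IET with lengths $\Lambda(w)$. Its cylinders satisfy $[u]'=\Phi[u]$ for words of length at most $n$, by induction:
$$[jv]'=\Phi I_j\cap\Phi T^{-1}\Psi^{-1}\Phi[v]=\Phi\big(I_j\cap T^{-1}[v]\big)=\Phi[jv].$$
This proves the claim. In particular, $W$ has dimension $d-1$. Conditionally on $P$, the vector $w$ is uniformly distributed in $W$, and $\varepsilon_n=\min_u w(u)$.

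By subtracting cycles one at a time, write some $w\in W$ as a convex combination of uniform probability weights on simple directed cycles. These weights lie in $\overline W$, so by Carathéodory's theorem at most $d$ cycles suffice. They cover all edges because $w>0$, and each has at most $dn$ edges. The average $w^*\in\overline W$ of their weights therefore has all entries at least $1/(d^2n)$.

The set $\frac12(W+w^*)\subset W$ has relative volume $2^{1-d}$, and on it $\varepsilon_n\ge1/(2d^2n)$. ∎

### 2.2. Recurrence is often fast

**Lemma 5.** *There is an integer $K=K(d)\ge3$ such that, for all $n\geq1$,*
$$\mathbb P\big(R(2n)\le(K-1)n\mid\mathcal F_n\big)\ge\tfrac12.$$

*Proof.* We first show that, for minimal $T$ and every $m$,
$$\sum_{m\le k\le R(m)}\varepsilon_k\le1.\tag{2}$$
For an $m$-cylinder $A$, let $e_A(x)=\min\{i\ge0:T^ix\in A\}$. Then $R(m)=m+\max_A\sup_xe_A(x)$. Choose $A$ attaining the maximum.

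When $e_A(x)>0$ we have $e_A(Tx)=e_A(x)-1$. So the disjoint sets $\{e_A=i\}$ are nonempty for all integers $0\le i\le R(m)-m$. The set $\{e_A=i\}$ is a union of $(m+i)$-cylinders, so its measure is at least $\varepsilon_{m+i}$. This proves (2).

For $k\ge2n$, the event $\{R(2n)\ge k\}$ belongs to $\mathcal F_k$. Take conditional expectations in (2) with $m=2n$ and apply Lemma 4:
$$1\ge\sum_{k=2n}^{(K-1)n}\frac ck\,\mathbb P\big(R(2n)\ge k\mid\mathcal F_n\big)\ge c\log\frac{K-1}2\cdot\mathbb P\big(R(2n)>(K-1)n\mid\mathcal F_n\big).$$
Choose $K$ with $c\log\frac{K-1}{2}\ge2$. ∎

### 2.3. From recurrence to equidistribution

**Step 1: many scales are good.** Call $j\ge0$ *good* if $R(2K^j)\le(K-1)K^j$. This event belongs to $\mathcal F_{K^{j+1}}$. Let $G(i,j)$ be the number of good indices in $[i,j)$. Put $q=1-\frac1{2K}$, and define $\alpha\in(0,1)$ by $K^{-\alpha}=\frac{1+q}2$.

Lemma 5 and successive conditioning give $\mathbb E\,q^{G(i,j)}\le K^{-\alpha(j-i)}$. Hence
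$$\sum_{0\le i\le j}(j+1)^{-3}K^{\alpha(j-i)}q^{G(i,j)}$$
has finite expectation. So for almost every $T$ there is $C$ with
$$q^{G(i,j)}\le C(j+1)^3K^{-\alpha(j-i)}\qquad(0\le i\le j).\tag{3}$$

Fix a minimal $T$ satisfying (3), and let $N\ge3$. Write $a\lessapprox b$ if $a\le C(\log N)^Cb$, with $C$ depending only on $T$.

Given $n\le N$, let $i$ be least with $K^i\ge n$. Let $j\ge i$ be the first good index, which exists by (3). Since $G(i,j)=0$,
$$K^{\alpha(j-i)}\le C(i+1)^3(j-i+1)^3.$$
Thus $K^{j-i}\lessapprox1$, and
$$R(n)\le K^{j+1}\lessapprox n\qquad(n\le N).\tag{4}$$

**Step 2: rough bounds for a cylinder.** Let $A$ be an $m$-cylinder with $m\le N$. The first $R(m)$ preimages of $A$ cover $I$, so $1/|A|\le R(m)\lessapprox m$.

Suppose two visits of an orbit to $A$ are $p<m$ steps apart. Then the word of $A$ has period $p$, so it contains at most $p$ different words of length $p$. Since $\#\mathcal L_p>p$, we get $m<R(p)\lessapprox p$. This bounds the gaps between visits from below. We obtain
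$$\frac1{|A|}\lessapprox m,\qquad S_k1_A\lessapprox\frac km\quad\text{for all }k\ge m,\qquad |A|\lessapprox\frac1m,\tag{5}$$
where the third bound follows by integrating the second.

**Step 3: each good scale reduces the error.** Let $\psi=\pm(1_A-|A|)$ and
$$b(n)=\sup\{S_k\psi(x)/k:\ k\ge n,\ x\in I\}.$$
This function is nonnegative and nonincreasing, and $b(m)\lessapprox1/m$ by (5). We claim that
$$b(Kn)\le q\,b(n)\qquad\text{if }n=K^j\ge m\text{ and }j\text{ is good}.\tag{6}$$

The function $S_n\psi$ has mean zero and is constant on $2n$-cylinders. So it is nonpositive on one of them, say $A'$.

Let $x\in I$ and $Kn\le k<2Kn$. Since $j$ is good, the orbit of $T^nx$ enters $A'$ within $(K-3)n$ steps. Thus $T^rx\in A'$ for some $n\le r\le(K-2)n$.

Split $S_k\psi(x)$ at the times $r$ and $r+n$. The middle part is nonpositive, and each outer part has at least $n$ terms. Hence
$$S_k\psi(x)\le(k-n)\,b(n)\le qk\,b(n).$$
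Every integer $k\ge Kn$ is a sum of integers in $[Kn,2Kn)$, so (6) follows.

Let $i$ be least with $K^i\ge m$, and let $j$ be greatest with $K^j\le N$. If $i\le j$, then (6) and (3) give
$$b(N)\le q^{G(i,j)}b(m)\lessapprox (m/N)^\alpha/m.$$
If $i>j$, then $N<Km$, and the same final bound follows from $b(N)\le b(m)$. Using both signs of $\psi$, we get
$$\big|S_N1_A-N|A|\big|\lessapprox(N/m)^{1-\alpha}.\tag{7}$$

**Step 4: arbitrary intervals.** By (5), the number of $m$-cylinders contained in an interval $J$ is $\lessapprox m|J|$. At most two others meet $J$. Apply (7) to the former and (5) to the latter:
$$\big|S_N1_J-N|J|\big|\lessapprox N|J|\,(N/m)^{-\alpha}+N/m.$$
Put $z=1+N|J|$ and $m=\lceil N/\sqrt z\,\rceil$. Then $\sqrt z/2\le N/m\le\sqrt z$, so the right side is $O(z^{1-\alpha/2})$. This proves Theorem 2 with $\theta=\alpha/2$. ∎

## 3. Proof of Theorem 3

The idea is that the shear at time $t$ is close in $L^1$ to the constant $\kappa t\log t$. So $\kappa t\log t\cdot g\circ\phi_t$ is nearly the $x$-derivative of a function of size $(\log t)^{1-\gamma}$. We integrate this derivative over $O(t)$ intervals.

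Rescale time so that $\int f=1$, and fix $\beta$ with $\gamma<\beta<\theta$. Constants in $O(\cdot)$ and $\lesssim$ may depend on $T,f,g,h,\beta,\gamma$. Let $t$ be large and put $\ell=\log t$.

Integrating (1) gives $f\lesssim\log(1/\rho)$. Hence the function $D=|f'|+f/\rho$ satisfies
$$\int_{\rho>\varepsilon}D\lesssim\log^2(1/\varepsilon)\qquad(0<\varepsilon\le\tfrac12).\tag{8}$$
For $F$ of bounded variation, Koksma's inequality [KN, Chapter 2, Theorem 5.1] and $(\mathrm E_\theta)$ give
$$\Big|S_nF(x)-n\int F\Big|\le\operatorname{Var}F\cdot\sup_J\big|S_n1_J(x)-n|J|\big|\lesssim n^{1-\beta}\operatorname{Var}F.\tag{9}$$

**Step 1: orbit integrals of $g$.** The function $F(x)=\int_0^{f(x)}g(x,y)\,dy$ is bounded, has mean zero, and satisfies $|F'|\lesssim D$.

For $n\ge2$, the truncation $F1_{\rho>1/n}$ has variation $O(\log^2n)$ and integral $O(1/n)$. The remainder is $O(1_{\rho\le1/n})$. Applying (9) to the truncation and to this indicator gives
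$$|S_nF|\lesssim n^{1-\beta}\log^2n\lesssim n^{1-\gamma}.$$
An orbit segment of duration at most $\ell$ consists of $O(\ell)$ full vertical fibres and at most two partial ones. Therefore
$$\Big|\int_0^\tau g\circ\phi_\sigma\,d\sigma\Big|\lesssim\ell^{1-\gamma}\qquad(0\le\tau\le\ell).\tag{10}$$

**Step 2: removing close approaches to $Z$.** Put $\varepsilon=1/(t\ell)$ and
$$E=\{x:\rho(T^ix)>\varepsilon\text{ for }0\le i\le2t\}.$$
Invariance of Lebesgue measure gives $|I\setminus E|\lesssim1/\ell$. For every $F\ge0$ it also gives
$$\int_EF\circ T^i\le\int_{\rho>\varepsilon}F\qquad(0\le i\le2t).\tag{11}$$

The set $E$ is open, and these $T^i$ are translations on each of its components. If $x$ is an endpoint of a component, the first $i$ with $\rho(T^ix)\le\varepsilon$ has $\rho(T^ix)=\varepsilon$, by continuity. Since $T$ is injective, $E$ has $O(t)$ components.

The function $f1_{\rho>\varepsilon}$ has variation $O(\ell^2)$ and integral $1+O(1/t)$. By (9), $S_nf=n+O(t^{1-\beta}\ell^2)$ on $E$ for $n\le2t$. Put $N=\lfloor t-t^{1-\gamma}\rfloor$ and $N'=\lceil t+t^{1-\gamma}\rceil$. For large $t$,
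$$S_Nf<t\quad\text{and}\quad S_{N'}f>t+\ell^2\qquad\text{on }E.\tag{12}$$

**Step 3: the shear is nearly constant.** We claim that
$$\int_E|S_Nf'-\kappa t\ell|\lesssim t\log\ell.\tag{13}$$
Let $\delta=\ell^B/t$, with $B$ a large constant. By $(\mathrm E_\theta)$,
$$S_N1_J=(1+O(1/\ell))\,N|J|\qquad\text{whenever }|J|\ge\delta.$$

Consider a term $v(x)=1_{x>a}/(x-a)$ of (1), with $a<1$. Its truncation
$$v_\delta=\min(v,1/\delta)=\int_0^{1/\delta}1_{\{v>z\}}\,dz$$
is a superposition of indicators of intervals of length at least $\delta$. Since $\int v_\delta=\ell+O(\log\ell)$, we get
$$S_Nv_\delta=(1+O(1/\ell))\,N\int v_\delta=t\ell+O(t\log\ell).$$
By (11), the nonnegative remainder satisfies
$$\int_ES_N(v-v_\delta)\le N\int_\varepsilon^\delta\frac{dx}x\lesssim t\log\ell.$$
The terms $1_{x<a}/(a-x)$ are handled in the same way, and $\|S_Ne\|_1\le t\|e\|_1$. Summing proves (13).

**Step 4: an approximate primitive.** For $x\in E$ and $t\le s\le t+\ell^2$, put $G(x,s)=g(\phi_s(x,0))$. This function is locally Lipschitz. By (12),
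$$G(x,s)=g\big(T^rx,\ s-S_rf(x)\big)\qquad\text{for some }N\le r<N'.$$
The chain rule gives $\partial_xG=-S_rf'\cdot\partial_sG+O(1/\rho(T^rx))$. Since $\partial_sG$ is bounded,
$$\partial_xG=-S_Nf'\cdot\partial_sG+O(W),\qquad W=\sum_{N\le i<N'}D\circ T^i.\tag{14}$$
By (8) and (11), $\int_EW\lesssim t^{1-\gamma}\ell^2$.

On $E$ we have $f\lesssim\ell$. So for $t\le s\le t+f(x)$ we can define
$$U(x,s)=\frac1\ell\int_0^\ell\int_0^\tau G(x,s+\sigma)\,d\sigma\,d\tau.$$
By (10),
$$|U|\lesssim\ell^{1-\gamma},\qquad \partial_sU=-G+\frac1\ell\int_0^\ell G(x,s+\tau)\,d\tau=-G+O(\ell^{-\gamma}).$$
Neither $S_Nf'$ nor $W$ depends on $s$. So (14) integrates to $\partial_xU=-S_Nf'\cdot\partial_sU+O(\ell W)$. Consequently
$$\partial_xU=\kappa t\ell\,G+O(Q),\qquad Q(x)=t\ell^{1-\gamma}+|S_Nf'(x)-\kappa t\ell|+\ell W(x).\tag{15}$$
By (13), $\int_EQ\lesssim t\ell^{1-\gamma}$.

**Step 5: integration by parts.** For $x\in E$, put
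$$P(x)=\int_0^{f(x)}U(x,t+y)\,h(x,y)\,dy.$$
Since $h$ is admissible, $|P|\lesssim\ell^{1-\gamma}$. Since $E$ has $O(t)$ components,
$$\Big|\int_EP'\Big|\lesssim t\ell^{1-\gamma}.$$

Now differentiate $P$. The upper limit and the derivative of $h$ contribute $O(\ell D)$. By (15),
$$P'(x)=\kappa t\ell\int_0^{f(x)}g(\phi_t(x,y))\,h(x,y)\,dy+O\big(Q(x)+\ell D(x)\big).$$
Integrate over $E$ and divide by $\kappa t\ell$:
$$\Big|\int_E\int_0^{f(x)}(g\circ\phi_t)\,h\;dy\,dx\Big|\lesssim\ell^{-\gamma}.$$
The fibres over $I\setminus E$ contribute $O(|I\setminus E|)=O(1/\ell)$. This proves the estimate.

Smooth functions with compact support in the interior of $Y$ are admissible and dense in $L^2(Y)$. Those of mean zero are dense among $L^2$ functions of mean zero. Hence the flow is mixing. ∎

## 4. Proof of Theorem 1

### 4.1. The open dense set

Morse forms are open, and their saddles and the numbers $c_p$ vary continuously. So $\mathcal U$ is open.

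For density, let $\chi$ denote a bump function with small support, equal to $1$ near the zero under consideration. At each degenerate zero, replace $H$ by $H-\chi L$, where $L$ is a small linear function and $dL$ is a regular value of $dH$. Such $L$ exists by Sard's theorem, and the resulting form is Morse.

At each saddle $p$, normalize $H(p)=0$ and replace $H$ by $(1+\delta_p\chi)H$. For small $\delta_p$ this creates no zeros and divides $c_p$ by $1+\delta_p$. A generic choice of the $\delta_p$ gives a form in $\mathcal U$.

These changes preserve any given saddle loop if the supports are small enough. Indeed, the loop then meets only the support at its own saddle, where the level set $\{H=0\}$ is unchanged. This proves both density statements.

### 4.2. The full-measure set

Call $\lambda\in\mathbb R^d$ *exceptional* in either of two cases:

- its coordinates are rationally dependent;
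- $d\ge2$, its coordinates are positive, and the conclusion of Theorem 2 fails for the normalized lengths and some irreducible permutation.

Exceptional vectors form a null set.

Call $\xi\in\mathbb R^k$ *typical* if $B\xi$ is non-exceptional for every $1\le d\le k$ and every integer $d\times k$ matrix $B$ of rank $d$. There are countably many such matrices, and each is surjective. So almost every $\xi$ is typical. Typical vectors have rationally independent coordinates.

We impose one condition on the period vector $\xi$ of $\eta$:
$$(\xi,s_0,s_1)\text{ is typical for almost every }(s_0,s_1)\in\mathbb R^2.\tag{16}$$
This holds for almost every $\xi$ by Fubini's theorem, and it does not depend on the homology basis.

Fix $\eta\in\mathcal U$ satisfying (16) and having a saddle loop. Fix a minimal component $M'$.

The periods are rationally independent, and $\eta$ vanishes along orbits. So no orbit joins two different saddles, and every saddle loop is homologous to zero. Each loop therefore separates $M$. No orbit visits both sides, so no loop meets the interior of $M'$. In particular, $M'\ne M$.

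### 4.3. The return map satisfies $(\mathrm E_\theta)$

Take a transversal arc $\Gamma$ in the interior of $M'$, with endpoints $q_0,q_1$. Put $\Sigma'=\Sigma\cup\{q_0,q_1\}$. Adding paths from $\Sigma$ to $q_0$ and to $q_1$ extends our basis to a basis of $H_1(M,\Sigma';\mathbb Z)$.

As the endpoints slide along the arc, the two new periods fill an open subset of $\mathbb R^2$. By (16), we can choose the endpoints so that the extended period vector $\xi'$ is typical. Then no orbit joins two different points of $\Sigma'$.

Multiplying $\eta$ and $\omega$ by the same positive constant does not change the flow. So we may assume that a primitive $x$ of $\eta|_\Gamma$ identifies $\Gamma$ with $[0,1]$.

Let $a_1<\dots<a_{d-1}$ be the interior points of $\Gamma$ whose forward orbits converge to a saddle, or hit an endpoint, before returning to the interior of $\Gamma$. There is one for each endpoint and at most one for each incoming separatrix. Put $a_0=0$, $a_d=1$ and $Z=\{a_0,\dots,a_d\}$.

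Every other point returns. The return map preserves $dx$ and orientation, so it is an IET $T$ with lengths $\lambda_j=a_j-a_{j-1}$. Its permutation is irreducible because the flow has a dense orbit in $M'$.

Let $f$ be the return time. The map $(x,y)\mapsto\varphi_y(x)$ pulls $\omega$ back to $\pm dx\wedge dy$ and covers $M'$ up to finitely many orbits. It identifies the flow on $M'$ with the special flow over $T$ under $f$.

Extend each segment $[a_{j-1},a_j]$ at both ends along forward orbits until it reaches $\Sigma'$, with no extension at $a_0$ or $a_d$. This gives classes $\sigma_j\in H_1(M,\Sigma';\mathbb Z)$ with $\int_{\sigma_j}\eta=\lambda_j$.

These classes are linearly independent. To see this, let $x_i$ be the midpoint of $I_i$ and let $\delta>0$ be small. Follow the orbit from $\varphi_{-\delta}(x_i)$ to $\varphi_{-\delta}(Tx_i)$, and close it up along $\varphi_{-\delta}(\Gamma)$. The resulting closed curve $\zeta_i$ avoids $\Sigma'$ and crosses $\Gamma$ only at $x_i$. It misses the extensions, because each of its points next hits $\Gamma$ in the interior. So the intersection number of $\zeta_i$ with $\sigma_j$ is $\pm1$ if $i=j$, and $0$ otherwise.

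Hence $\lambda=B\xi'$ for an integer matrix $B$ of rank $d$. Since $\xi'$ is typical, $T$ satisfies $(\mathrm E_\theta)$.

### 4.4. Passing a saddle

Near a saddle $p$, take Morse coordinates on a small square $|u|,|v|\le b$, with $\eta=d(uv)$ and $\omega=V\,du\wedge dv$, $V>0$. Then $X=(u,-v)/V$ and $c_p=V(0,0)$.

Consider a passage through the square along $|uv|=z$. By symmetry we may work in the first quadrant. There $dt=V\,du/u=-V\,dv/v$, so the passage takes time
$$\tau(z)=\int_{z/b}^bV(u,z/u)\,\frac{du}u.$$
Differentiate, substitute $v=z/u$, and use $\partial_vV(z/v,v)=\partial_vV(0,v)+O(z/v)$. This gives
$$z\tau'(z)=-V(z/b,b)+\int_{z/b}^b(\partial_vV)(z/v,v)\,dv=-c_p+O\big(z\log(1/z)\big).\tag{17}$$

Along the passage we also have
$$\int(|u|+|v|)\,dt=O(1),\qquad\int\frac{dt}V=\log(1/z)+O(1).\tag{18}$$
Since $\|DX\|\le1/V+O(|u|+|v|)$, Gronwall's inequality shows that, at the entry point,
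$$\|D\varphi_s\|\lesssim1/z\qquad(0\le s\le\tau(z)).\tag{19}$$

### 4.5. The roof is asymmetric logarithmic

Suppose $a\in Z$ is an endpoint of $\Gamma$ or flows to one. Its orbit then reaches the interior of $\Gamma$ in finite time, so $f$ is smooth up to $a$ from each side.

Every other $a\in Z$ converges to a saddle $p$. Since $a$ is not on a loop, $p$ has at most one loop. For $x$ near $a$, the orbit of $x$ passes through the square at $p$ with $z=|x-a|$. It leaves beside an outgoing separatrix, a different one for each side of $a$. There are two cases.

- If this separatrix is not a loop, it is dense in $M'$ and leads the orbit back to the interior of $\Gamma$.
- If it is a loop, the orbit follows it and passes through the square a second time, in the opposite quadrant. It then returns to $\Gamma$ beside the other outgoing separatrix.

Outside these one or two passages, the return orbit consists of pieces of bounded duration that depend smoothly on $x$ up to $x=a$.

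By (17), $f'$ therefore has the form in (1). The difference $C_a^--C_a^+$ equals $\pm c_p$ if $p$ has a loop, and $0$ otherwise. A saddle with a loop has only one other incoming separatrix, so it accounts for at most one $a$. Thus $\kappa$ is a sum $\sum\pm c_p$ over distinct saddles.

This sum is nonempty. Since $M'\ne M$, the boundary of $M'$ contains a loop at some saddle $p$, and a dense orbit of $M'$ accumulates on it. On one side of the loop, nearby orbits are periodic. On the other side, they arrive beside the second incoming separatrix of $p$. That separatrix therefore lies in $M'$. It is not a loop, since otherwise nearby orbits on both sides would be periodic. So its backward half is dense in $M'$, and its last crossing of $\Gamma$ is a point of $Z$ contributing $\pm c_p$.

Since $\eta\in\mathcal U$, we conclude that $\kappa\ne0$.

### 4.6. The observables are admissible

Let $g$ be Lipschitz on $M'$ and vanish on $\Sigma\cap M'$. The function $g(\varphi_y(x))$ is bounded and locally Lipschitz on $Y$. It respects the identification and has bounded $y$-derivative.

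Near a saddle, $|g|\lesssim|u|+|v|$. So by (18), the integrals of $|g|$ over the fibres are bounded.

It remains to bound the $x$-derivative for $x$ near a point $a\in Z$ that converges to a saddle. On each of the at most five pieces of the return orbit described in §4.5, write
$$\varphi_y(x)=\varphi_{y-s(x)}(w(x)),$$
where $w(x)$ and $s(x)$ are the starting point and starting time of the piece. We have $|w'|\lesssim1$, and $|s'|\lesssim1/|x-a|$ by (17). By (19) and the chain rule,
$$|\partial_x\varphi_y(x)|\lesssim1/|x-a|=1/\rho(x).$$
So $g(\varphi_y(x))$ is admissible, and the same holds for $h$.

All the hypotheses of Theorem 3 are now verified, and Theorem 1 follows. ∎
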